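\documentclass[11pt]{article}
\usepackage{fullpage,latexsym,amsmath,amsfonts}

\def\01{\{0,1\}}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\newcommand{\eps}{\varepsilon}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A Short Proof for Error-Correcting Membership}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Wolf proved that a locally decodable code of length $\ell$ for $1000s$ bits yields an
error-correcting data structure of length $O(\ell\log n)$ for subsets of size at most $s$ of an
$n$-element universe, with the same number of probes. His proof takes the expander-based structure
of Buhrman, Miltersen, Radhakrishnan, and Venkatesh as given and rearranges it into blocks.
We give a one-page proof from scratch. To store a set, we mark its cells in a hash table and then erase
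the encoding of its false positives, which form a smaller set. Each row of the table is then
encoded with the given code. Under the same hypothesis, the error probability drops from $0.49$ to $0.12$.
\end{abstract}

\section{Introduction}

Suppose we want to store a small set so that membership can be tested by reading a few bits,
even after an adversary has flipped a constant fraction of the memory. How much space does this take?
The question was posed by de Wolf~\cite{wolf}, in the following model.
Throughout, $n\geq 2$ and $1\leq s\leq n$ are integers, $[n]=\{1,\ldots,n\}$, and logarithms are binary.

\begin{definition}
A \emph{$(p,\delta,\eps)$-error-correcting data structure} of length $N$ for $s$-out-of-$n$ {\sc Membership}
assigns a string $\phi(S)\in\01^N$ to each $S\subseteq[n]$ with $|S|\leq s$, and comes with a randomized decoder.
Given any $i\in[n]$ and access to any string that differs from $\phi(S)$ in at most $\delta N$ positions,
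the decoder probes at most $p$ bits and decides whether $i\in S$, with error probability at most $\eps$.
\end{definition}

The case with no restriction on the size of the set is due to Katz and Trevisan~\cite{kt}.

\begin{definition}
A \emph{$(p,\delta,\eps)$-locally decodable code} (LDC) of length $\ell$ for $m$ bits is a map
$C:\01^m\to\01^\ell$ with a randomized decoder. Given any $j\in[m]$ and access to any string that differs
from $C(y)$ in at most $\delta\ell$ positions, the decoder probes at most $p$ bits and outputs $y_j$,
with error probability at most $\eps$.
\end{definition}

A structure for $s$-out-of-$n$ {\sc Membership}, restricted to subsets of $[s]$, is an LDC for $s$ bits.
The main theorem of~\cite{wolf} (Theorem~2 there) is a near-converse:
\begin{quote}
A $(p,100\delta,1/100)$-LDC of length $\ell$ for $1000s$ bits gives a $(p,\delta,49/100)$-error-correcting
data structure of length $O(\ell\log n)$ for $s$-out-of-$n$ {\sc Membership}.
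\end{quote}

\subsection{Our results}

We give a short proof of this theorem, with error $12/100$ and length $10\ell\ceil{\log n}$
(Theorem~\ref{thmain}). The only outside fact it uses is the estimate $\binom{a}{r}\leq(ea/r)^r$.

The idea is as follows. Hash every element of the universe to one cell in each row of a table,
and let $P_S$ be the set of cells hit by $S$. As an encoding of $S$, the set $P_S$ is flawed only on the
\emph{false positives} $F(S)$, the non-members that have many of their cells in $P_S$.
A union bound shows that there are fewer false positives than members. So by induction $F(S)$ already
has an encoding $Y(F(S))$ in the same table, and we subtract it:
$$
Y(S)=P_S\setminus Y(F(S)).
$$
A query can now be answered from a uniformly random row. Since the adversary cannot damage many rows heavily,
it is enough to protect each row with the LDC.

With other parameters, the same argument gives error $3/100$ and length $O(\ell\log(2n/s))$ under the
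same hypothesis (Theorem~\ref{thgeneral}). That refinement is not needed for the main theorem.

\subsection{Related work}

\paragraph{The earlier proof.}
The proof in~\cite{wolf} has two layers. The first, which it cites, is the noiseless one-probe structure of
Buhrman, Miltersen, Radhakrishnan, and Venkatesh (BMRV)~\cite{bmrv}; see also the exposition
in~\cite[Section~2]{rom}. There one shows that a random bipartite graph is a near-lossless expander, deduces from
expansion that small sets have few false positives, and then relabels cells in alternating rounds,
following two shrinking chains of misclassified members and non-members.

The second layer cuts this structure into blocks using a random permutation. A balls-and-bins calculation and an
averaging argument show that, for one twentieth of the queries, a quarter of the blocks contain exactly one relevant cell.
The other queries are discarded, the universe is enlarged twentyfold to compensate, and the decoder tosses a coin on
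unsuitable blocks. Chen, Grigorescu, and de Wolf~\cite[Proposition~5]{cgw} reuse this layer for relaxed LDCs.

In our proof the blocks are present from the start, so the permutation, the balls-and-bins calculation, the discarded
queries, and the coin toss all disappear. We also prove the first layer instead of citing it.
False positives are bounded directly, without expansion, and the alternating rounds become a recursion on a single set.
Some proof of this layer is unavoidable: for $\delta=0$ and the identity code, de Wolf's theorem is the BMRV theorem
with error $49/100$.

\paragraph{Ideas taken from earlier work.}
The property in Lemma~\ref{lemfew}, and the insight that it lets one repair errors iteratively, come from BMRV.
Lemma~\ref{lemtable} is a streamlined form of their labeling argument.
Encoding $O(\log n)$ blocks separately and applying Markov's inequality to the noise is de Wolf's idea.
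Storing false positives recursively is familiar from cascades of Bloom filters~\cite{bloom,ckrt,ssk};
those use a new filter at each level and may consult several levels per query, whereas our levels share one table.
Tables with one hash function per row are standard, for instance in the Count-Min sketch~\cite{cm}
and as the striped expanders of~\cite{bhpprt}.
Our contribution is the short route through these ideas, together with the better parameters it gives.

\section{The {\sc Membership} problem}

\subsection{Noiseless case: subtracting the false positives}\label{secnoiseless}

Set
$$
m=1000s,\qquad r=\ceil{\log n},\qquad b=10r.
$$
We use a table with $b$ rows and $m$ columns. Given functions $h_1,\ldots,h_b:[n]\to[m]$,
element $i$ has one cell in each row, namely
$$
P_i=\{(k,h_k(i)) : k\in[b]\}.
$$
For $S\subseteq[n]$, define
$$
P_S=\bigcup_{i\in S}P_i\qquad\mbox{and}\qquad F(S)=\{i\in[n]\setminus S : |P_i\cap P_S|\geq r\}.
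$$

\begin{lemma}\label{lemfew}
There are $h_1,\ldots,h_b$ such that $|F(S)|<|S|$ whenever $1\leq|S|\leq s$.
\end{lemma}

\begin{proof}
Choose all values $h_k(i)$ independently and uniformly. If the conclusion fails, then $T\subseteq F(S)$ for some
disjoint sets $S,T$ of the same size $t\in[s]$.

Fix two disjoint $t$-sets $S,T$ and condition on the hash values of the elements of $S$.
Then $P_S$ occupies at most a $1/1000$ fraction of each row, and the hash values of the elements of $T$ are still
independent and uniform. Hence the events $i\in F(S)$, for $i\in T$, are independent, and each has probability at most
$$
\binom{10r}{r}1000^{-r}\leq\left(\frac{e}{100}\right)^r\leq 32^{-r}\leq n^{-5}.
$$
There are at most $n^{2t}$ pairs $S,T$ for each $t$, so the conclusion fails with probability at most
$\sum_{t\geq1}n^{2t}n^{-5t}\leq\sum_{t\geq1}8^{-t}<1$.
\end{proof}

Fix such functions. They do not depend on the stored set and are built into the decoder.
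Say that a set $Y$ of cells \emph{represents} $S$ if
$$
|P_i\setminus Y|<r\ \mbox{ for all }i\in S,\qquad\mbox{and}\qquad |P_i\cap Y|<r\ \mbox{ for all }i\in[n]\setminus S.
$$

\begin{lemma}\label{lemtable}
Every $S\subseteq[n]$ with $|S|\leq s$ is represented by some set of cells.
\end{lemma}

\begin{proof}
We use induction on $|S|$. The empty set of cells represents $S=\emptyset$. For nonempty $S$, the set $F(S)$ is smaller than $S$,
so some $Z$ represents it. Take $Y=P_S\setminus Z$.
\begin{itemize}
\item If $i\in S$, then $P_i\setminus Y=P_i\cap Z$, which has size less than $r$ because $i\notin F(S)$.
\item If $i\in F(S)$, then $P_i\cap Y\subseteq P_i\setminus Z$, which has size less than $r$ because $Z$ represents $F(S)$.
\item Otherwise, $P_i\cap Y\subseteq P_i\cap P_S$, which has size less than $r$ by the definition of $F(S)$.
\end{itemize}
Hence $Y$ represents $S$.
\end{proof}

\subsection{Noisy case: one codeword per row}\label{secnoisy}

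Let $C$ be a $(p,100\delta,1/100)$-LDC of length $\ell$ for $m$ bits.

\paragraph{Definition of the data structure and decoder.}
To store $S$, take a set $Y$ that represents it. Write 1 in the cells of $Y$ and 0 in all other cells,
and let $y^{(1)},\ldots,y^{(b)}\in\01^m$ be the rows of the table. Store the $b$ blocks
$$
\phi(S)=C(y^{(1)})\cdots C(y^{(b)}),
$$
of total length $b\ell$. On query $i$, pick $k\in[b]$ uniformly, run the decoder of $C$ on block $k$ with index $h_k(i)$,
and answer ``$i\in S$'' exactly when it returns 1. This takes at most $p$ probes.

\paragraph{Analysis.}
Fix $S$, $i$, and a pattern of at most $\delta b\ell$ errors. A wrong answer requires one of three events.
\begin{enumerate}
\item Cell $(k,h_k(i))$ holds the wrong answer for $i$. Since $Y$ represents $S$, this has probability less than $r/b=1/10$.
\item Block $k$ contains more than $100\delta\ell$ errors. By Markov's inequality, this has probability at most $1/100$.
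\item Block $k$ contains at most $100\delta\ell$ errors, but the decoder of $C$ fails.
This has probability at most $1/100$.
\end{enumerate}
Adding the three probabilities proves de Wolf's theorem, in the following stronger form.

\begin{theorem}\label{thmain}
Every $(p,100\delta,1/100)$-LDC of length $\ell$ for $1000s$ bits gives a $(p,\delta,12/100)$-error-correcting
data structure of length $10\ell\ceil{\log n}$ for $s$-out-of-$n$ {\sc Membership}.
\end{theorem}

\subsection{Other parameters}

De Wolf sketched how the error could be brought below $0.2$, and remarked that other tradeoffs are possible.
A slightly sharper union bound, given in Appendix~\ref{appgeneral}, yields the following tradeoff.

\begin{theorem}\label{thgeneral}
Let $c,K\geq1$ and $m\geq 6cs$ be integers. Every $(p,K\delta,\eps)$-LDC of length $\ell$ for $m$ bits gives a
$(p,\delta,\eps+1/c+1/K)$-error-correcting data structure of length $c\ell\ceil{2\log(4n/s)}$
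for $s$-out-of-$n$ {\sc Membership}.
\end{theorem}

Taking $c=K=100$, $\eps=1/100$, and $m=1000s$ gives error $3/100$ and length $O(\ell\log(2n/s))$ under the hypothesis of
Theorem~\ref{thmain}. In particular, the length is $O(\ell)$ when $s=\Omega(n)$.

\section{Future work}

The proof leaves two questions untouched.
\begin{itemize}
\item Like the earlier construction, ours is not explicit. Any hash functions with the property in Lemma~\ref{lemfew}
would do. Can they be made explicit with $O(\log n)$ rows of $O(s)$ cells?
\item The simple lower bounds on the length are the optimal LDC length for $s$ bits and $\log\binom{n}{s}$.
Our upper bound multiplies an LDC length by $\log(2n/s)$. For which numbers of probes is such a product necessary?
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{thgeneral}}\label{appgeneral}

Use the same construction with the given $m$, with $r=\ceil{2\log(4n/s)}\geq 4$, and with $b=cr$.
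We first check Lemma~\ref{lemfew} for these values. If $|S|=t\leq s$, then $P_S$ occupies at most a $t/m$ fraction
of each row. So, conditioned on the hash values of $S$, each element outside $S$ lies in $F(S)$ independently
with probability at most
$$
\binom{cr}{r}\left(\frac{t}{m}\right)^r\leq\left(\frac{ect}{m}\right)^r\leq\left(\frac{t}{2s}\right)^r.
$$
There are at most $\binom{n}{t}^2\leq(en/t)^{2t}$ pairs of $t$-sets $S,T$, and
$$
\left(\frac{en}{t}\right)^2\left(\frac{t}{2s}\right)^r
=\left(\frac{en}{s}\right)^2\left(\frac{t}{s}\right)^{r-2}2^{-r}
\leq\frac{e^2}{16}<\frac12.
$$
The failure probability is therefore at most $\sum_{t=1}^s2^{-t}<1$, which gives Lemma~\ref{lemfew}.

The proof of Lemma~\ref{lemtable} is unchanged. In the analysis of Section~\ref{secnoisy}, replace $100\delta$ by $K\delta$.
The three events then have probabilities at most $1/c$, $1/K$, and $\eps$, respectively,
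and the length is $b\ell=c\ell\ceil{2\log(4n/s)}$. \hfill$\Box$

\end{document}
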